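\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Thin tubes at the higher critical exponents]{Nonexistence of solutions in thin tubes at the higher critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supercritical problem
\[
-\Delta u=\lambda u+|u|^{p-2}u\ \text{ in }\Omega_\eps,\qquad u=0\ \text{ on }\partial\Omega_\eps,
\]
where $\Omega_\eps$ is the tube of radius $\eps$ around a closed $k$-dimensional submanifold $\Gamma$ of $\R^N$, $1\le k\le N-3$. For $\lambda=0$ it is known that positive solutions exist in arbitrarily thin tubes if $2<p<2^*_{N,k}:=\frac{2(N-k)}{N-k-2}$, and that thin tubes carry no nontrivial solution if $p>2^*_{N,k}$. We decide the borderline case $p=2^*_{N,k}$ for every closed curve, and for every submanifold whose mean curvature vector has no zeros: if $\eps$ is small, there is no nontrivial solution. No symmetry or sign condition is imposed, and the conclusion persists for small $\lambda>0$.

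The proof uses a Pohozaev identity centered on a minimal submanifold of the boundary of the tube or, when $k=1$, on a shortest closed curve in the closed tube.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the problem
\begin{equation}
\left\{
\begin{array}{ll}
-\Delta u=\lambda u+|u|^{p-2}u & \text{in }\Omega_\eps,\\
\hspace{0.6cm}u=0 & \text{on }\partial\Omega_\eps,
\end{array}
\right. \tag{$\wp_\eps$}\label{prob}
\end{equation}
in the tube
\[
\Omega_\eps:=\{z\in\R^N:\dist(z,\Gamma)<\eps\}.
\]
Here $\Gamma$ is a smooth, compact, connected submanifold of $\R^N$ without boundary, of dimension $k$ with $1\le k\le N-3$, $\eps>0$ is small, $\lambda\in\R$ and $p>2$. Solutions are understood in the classical sense, $u\in\mathcal C^2(\overline{\Omega}_\eps)$; this class contains all bounded weak solutions. The relevant exponent is
\[
2^*_{N,k}:=\frac{2(N-k)}{N-k-2},
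\]
the critical Sobolev exponent of the cross section, also called the $(k+1)$-st critical exponent.

Let $\lambda=0$ for the moment. Pohozaev \cite{po} ruled out nontrivial solutions in strictly starshaped domains for $p\ge\frac{2N}{N-2}$. Bahri and Coron \cite{bc} found a positive solution for $p=\frac{2N}{N-2}$ in every domain with nontrivial reduced $\mathbb Z_2$-homology, and Rabinowitz asked whether topology also produces solutions for larger exponents, see \cite{b}. Tubes provided the first negative answer. Passaseo \cite{pa1,pa2} proved that, if $\Gamma$ is a round sphere, problem \eqref{prob} has only the trivial solution for all $p\ge2^*_{N,k}$. Clapp, Faya and Pistoia \cite{cfp} extended this to other domains of revolution, and gave examples with the topology of a product of spheres for $p>2^*_{N,k}$. For domains of revolution, Clapp, Pistoia and Szulkin \cite{cps} allowed $\lambda\le0$. They also showed that, if $k\ge2$, there is no symmetric ground state at $p=2^*_{N,k}$ for small $\lambda>0$.

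General submanifolds were considered by Pacard, Pacella and Sciunzi \cite{pps}. For $\lambda=0$ and $2<p<2^*_{N,k}$ they proved that \eqref{prob} has a positive solution along a sequence of radii $\eps\to0$. For each $p>2^*_{N,k}$ they showed that no positive solution exists once $\eps$ is small enough. Molle and Passaseo \cite{mp} obtained the latter statement for solutions of any sign and for more general nonlinearities.

These results leave out the exponent $p=2^*_{N,k}$ itself. In both nonexistence proofs the curvature of $\Gamma$ produces an error of order $\eps$, which is absorbed by a term proportional to $p-2^*_{N,k}$. So the admissible radius shrinks to zero as $p\searrow2^*_{N,k}$. The borderline case is delicate. Solutions concentrating on boundary geodesics, or on minimal submanifolds of the boundary, exist in suitable domains for exponents just below $2^*_{N,k}$ \cite{dmp,dmm}, and some domains of revolution carry infinitely many positive solutions for $p=2^*_{N,k}$ \cite{wy}. To our knowledge, nonexistence at this exponent has so far been proved only in the presence of rotational symmetry.

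Our main result settles the borderline case for all closed curves.

\begin{theorem}\label{thm:curves}
Let $\Gamma$ be a smooth closed embedded curve in $\R^N$, $N\ge4$. There exist $\eps_0>0$ and $\lambda_0>0$, depending only on $\Gamma$, such that problem \eqref{prob} has only the trivial solution whenever
\[
0<\eps<\eps_0,\qquad p\ge\frac{2(N-1)}{N-3},\qquad\lambda\le\lambda_0.
\]
\end{theorem}

The curve may have inflection points and straight pieces. For submanifolds of any dimension we prove the following.

\begin{theorem}\label{thm:mean}
Let $1\le k\le N-3$, and assume that the mean curvature vector of $\Gamma$ vanishes nowhere. There exist $\eps_0>0$ and $c_0>0$, depending only on $\Gamma$, such that problem \eqref{prob} has only the trivial solution whenever
\[
0<\eps<\eps_0,\qquad p\ge2^*_{N,k},\qquad\lambda\le\frac{c_0}{\eps}.
\]
\end{theorem}

The assumption holds, for instance, if $\Gamma$ lies in a sphere or has positive scalar curvature. In particular, the examples with the topology of a product of spheres now reach the exponent $2^*_{N,k}$. We do not treat submanifolds of dimension $k\ge2$ whose mean curvature vector has zeros.

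Both theorems should be compared with the case $k=0$. There the tube is a ball, and Brezis and Nirenberg \cite{bn} found a positive solution at the critical exponent for all small $\lambda>0$ if $N\ge4$.

Together with the existence result of \cite{pps} quoted above, our theorems determine the exact range of solvability.

\begin{corollary}
Let $\lambda=0$ and $p>2$, and let $\Gamma$ be as in Theorem \ref{thm:curves} or Theorem \ref{thm:mean}. Then \eqref{prob} has a nontrivial solution for arbitrarily small radii $\eps$ if and only if $p<2^*_{N,k}$.
\end{corollary}

The proofs in \cite{pps,mp} use the Pohozaev identity for the vector field $z-\pi(z)$, where $\pi$ is the nearest point projection onto $\Gamma$. Its divergence differs from $N-k$ by a term which changes sign in every curved cross section. We replace $\Gamma$ by a minimal submanifold of $\partial\Omega_\eps$. Its mean curvature vector points out of the tube and, because the cross sections are convex, the error becomes a term of the favorable sign which dominates all the others. Moving the center of the field to the inner side of the domain is an idea present in Passaseo's construction for round spheres \cite{pa1,pa2}, see also \cite{cfp,cps}. The submanifolds we use are of the kind on which concentration occurs in \cite{dmp,dmm}. For an arbitrary curve the center is a shortest closed curve in $\overline\Omega_\eps$. It may leave the boundary and its curvature may jump, so we regularize the field at a scale equal to the distance from the center.

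Section \ref{sec:poh} contains the integral inequality and the convexity property on which both proofs rest. Theorem \ref{thm:mean} is proved in Section \ref{sec:mean} and Theorem \ref{thm:curves} in Section \ref{sec:curves}. We close with some comments and open problems.

\section{A Pohozaev type inequality in thin tubes}\label{sec:poh}

From now on we write
\[
n:=N-k\ge3,\qquad q:=2^*_{N,k}=\frac{2n}{n-2},\qquad\text{so that}\qquad\frac12-\frac1q=\frac1n.
\]
The letters $c,C$ denote positive constants which depend only on $\Gamma$, as do the constants implicit in $O(\cdot)$. The radius $\eps$ is always assumed to be small, depending only on $\Gamma$. We denote the outer unit normal of $\partial\Omega_\eps$ by $\nu$, and set $\lambda^+:=\max\{\lambda,0\}$.

\begin{lemma}\label{lem:poh}
Let $X$ be a Lipschitz vector field on $\overline\Omega_\eps$ with $X\cdot\nu\ge0$ on $\partial\Omega_\eps$, and set $\theta:=\Div X-n$. Let $\sigma$ be a Lipschitz function such that $0\le\theta\le\sigma\le1$ a.e. in $\Omega_\eps$. If $p\ge q$, every solution $u$ of \eqref{prob} satisfies
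\begin{multline}\label{eq:poh}
\int_{\Omega_\eps}\left(|\nabla u|^2-DX[\nabla u]\cdot\nabla u\right)+\int_{\Omega_\eps}\Big(\frac\sigma n-\frac{\sigma-\theta}2\Big)|\nabla u|^2\\
\le\frac1q\int_{\Omega_\eps}u\,\nabla\sigma\cdot\nabla u+2\lambda^+\int_{\Omega_\eps}u^2.
\end{multline}
\end{lemma}

\begin{proof}
We apply the divergence theorem to the Lipschitz field
\[
(X\cdot\nabla u)\nabla u+\Big(\frac{|u|^p}p+\frac\lambda2u^2-\frac12|\nabla u|^2\Big)X
\]
and obtain the well known identity \cite{po,ps}
\[
\frac12\int_{\partial\Omega_\eps}|\nabla u|^2X\cdot\nu=\int_{\Omega_\eps}DX[\nabla u]\cdot\nabla u+\int_{\Omega_\eps}(n+\theta)\Big(\frac{|u|^p}p+\frac\lambda2u^2-\frac12|\nabla u|^2\Big).
\]
Its left-hand side is nonnegative, and $\frac{n+\theta}p\le\frac{n+\sigma}q$. Testing the equation with $(n+\sigma)u$ gives
\[
\int_{\Omega_\eps}(n+\sigma)|u|^p=\int_{\Omega_\eps}(n+\sigma)\left(|\nabla u|^2-\lambda u^2\right)+\int_{\Omega_\eps}u\,\nabla\sigma\cdot\nabla u.
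\]
Hence,
\[
\int_{\Omega_\eps}\varpi\left(|\nabla u|^2-\lambda u^2\right)\le\int_{\Omega_\eps}DX[\nabla u]\cdot\nabla u+\frac1q\int_{\Omega_\eps}u\,\nabla\sigma\cdot\nabla u,
\]
where $\varpi:=\frac{n+\theta}2-\frac{n+\sigma}q=1+\frac\sigma n-\frac{\sigma-\theta}2$. Since $0\le\varpi\le2$, inequality \eqref{eq:poh} follows.
\end{proof}

In a fixed neighborhood of $\Gamma$, the nearest point projection $\pi$ and the function $\rho:=\frac12\dist(\cdot,\Gamma)^2$ are smooth. Let $P(z)$ be the orthogonal projection of $\R^N$ onto the normal space of $\Gamma$ at $\pi(z)$. Then
\begin{equation}\label{eq:rho}
\nabla\rho(z)=z-\pi(z),\qquad D^2\rho(z)=P(z)+O(\dist(z,\Gamma)),
\end{equation}
and $\nabla\rho=\eps\nu$ on $\partial\Omega_\eps$. The next lemma expresses the uniform convexity of the tube in directions transversal to $\Gamma$.

\begin{lemma}\label{lem:convex}
Let $a\in\partial\Omega_\eps$ and $b\in\overline\Omega_\eps$ satisfy $|b-a|\le8\eps$ and $|P(a)(b-a)|\ge\frac12|b-a|$. Then
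\[
\nu(a)\cdot(a-b)\ge\frac{|a-b|^2}{16\,\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $D^2\rho=P(a)+O(\eps)$ on the segment from $a$ to $b$. So Taylor's formula yields
\[
0\ge\rho(b)-\rho(a)\ge\eps\,\nu(a)\cdot(b-a)+\frac12\Big(\frac14-C\eps\Big)|b-a|^2,
\]
and the claim follows for $\eps$ small.
\end{proof}

\section{Nonexistence of solutions when the mean curvature has no zeros}\label{sec:mean}

Let $H$ be the mean curvature vector of $\Gamma$, that is, the trace of its second fundamental form. With this convention the mean curvature vector of a round sphere points to its center. In this section we assume that $H\ne0$ everywhere. We first construct the center of our vector field.

\begin{proposition}\label{prop:minimal}
There is a unit normal field $\eta$ along $\Gamma$, bounded in $\mathcal C^6$ independently of $\eps$, such that the mean curvature vector in $\R^N$ of
\[
\Sigma:=\{x+\eps\eta(x):x\in\Gamma\}\subset\partial\Omega_\eps
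\]
is $H_\Sigma=h\nu$, where $h\ge c>0$.
\end{proposition}

\begin{proof}
Set $e:=H/|H|$, and let $E$ be the orthogonal complement of $e$ in the normal bundle of $\Gamma$, with the induced connection. We look for $\eta$ in the form
\[
\eta=\frac{e+w}{\sqrt{1+|w|^2}},\qquad w\text{ a section of }E.
\]
Let $G(x)$ be the image under $P(x)$ of the mean curvature vector of the immersion $Y(x):=x+\eps\eta(x)$. In local coordinates that vector is the normal component of $g_Y^{ij}\partial_{ij}Y$, where $g_Y$ is the induced metric. It is affine in $\eps\,\partial_{ij}\eta$, with coefficients which are smooth functions of $x$ and the first derivatives of $\eps\eta$. Therefore,
\begin{equation}\label{eq:G}
G=H+\eps\Delta^\perp\eta+\eps B_0(\eps,x,\eta,\nabla\eta)+\eps^2B_1(\eps,x,\eta,\nabla\eta)\nabla^2\eta,
\end{equation}
where $\Delta^\perp$ is the Laplacian of the normal bundle and $B_0,B_1$ are smooth as long as $\eta$ stays bounded in $\mathcal C^1$.

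For a normal vector $V$ with component $V_E$ in $E$, set $\Pi_wV:=V_E-(V\cdot e)w$. The kernel of $\Pi_w$ is $\R\eta$, and $\Pi_wH=-|H|w$. Moreover, $\Pi_w\Delta^\perp\eta$ equals $(1+|w|^2)^{-1/2}\Delta w$ up to terms involving only $x,w,\nabla w$, where $\Delta$ is the Laplacian of $E$. So $G$ is parallel to $\eta$ if and only if
\begin{equation}\label{eq:w}
L_\eps w:=-\eps\Delta w+|H|w=\eps R_0(\eps,x,w,\nabla w)+\eps R_1(\eps,x,w,\nabla w)\nabla^2w,
\end{equation}
where $R_0,R_1$ are smooth and $R_1(0,x,0,\cdot)=0$.

Let $\Lambda:=(1-\Delta)^{1/2}$ and $\|w\|_j:=\|\Lambda^jw\|_{L^2}$. Fix an integer $\ell>\frac k2+6$, and set
\[
\|w\|_*:=\|w\|_\ell+\eps^{1/2}\|w\|_{\ell+1}+\eps\|w\|_{\ell+2}.
\]
The operator $L_\eps$ is coercive, hence invertible, and $\|w\|_0\le C\|L_\eps w\|_0$. Since the commutator of $\Lambda^j$ with $|H|$ has order $j-1$,
\[
\langle\Lambda^jL_\eps w,\Lambda^jw\rangle_{L^2}\ge(\min|H|)\,\|w\|_j^2-C\|w\|_{j-1}\|w\|_j,\qquad1\le j\le\ell.
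\]
By induction, $\|w\|_\ell\le C\|L_\eps w\|_\ell$. Writing $\eps\Delta w=|H|w-L_\eps w$ and interpolating, we get
\begin{equation}\label{eq:linear}
\|w\|_*\le C\|L_\eps w\|_\ell.
\end{equation}

Consider the ball $\|w\|_*\le\eps^{3/4}$, on which $\|w\|_{\ell+1}\le1$. As $\ell>\frac k2$, the space $H^\ell$ is closed under products, and the maps $w\mapsto R_i(\eps,\cdot,w,\nabla w)$ are bounded and Lipschitz from the unit ball of $H^{\ell+1}$ to $H^\ell$, uniformly in $\eps$. Because $R_1(0,x,0,\cdot)=0$, we also have
\[
\|R_1(\eps,\cdot,w,\nabla w)\|_\ell\le C(\eps+\|w\|_\ell)\le C\eps^{3/4}.
\]
Denote the right-hand side of \eqref{eq:w} by $\mathcal R(w)$. For $w,\tilde w$ in the ball it follows that $\|\mathcal R(w)\|_\ell\le C\eps$ and
\begin{align*}
\|\mathcal R(w)-\mathcal R(\tilde w)\|_\ell&\le C\left(\eps+\eps\|w\|_{\ell+2}\right)\|w-\tilde w\|_{\ell+1}+C\eps^{7/4}\|w-\tilde w\|_{\ell+2}\\
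&\le C\eps^{1/4}\|w-\tilde w\|_*.
\end{align*}
By \eqref{eq:linear}, $L_\eps^{-1}\mathcal R$ is a contraction of the ball into itself. Its fixed point solves \eqref{eq:w} and satisfies $\|w\|_{\mathcal C^6}\le C\|w\|_\ell\le C\eps$.

For this $w$ we have $G=h\eta$, and $h=|H|+O(\eps)$ by \eqref{eq:G}. At the point $Y(x)$, both $H_\Sigma$ and $\nu=\eta(x)$ are normal to $\Sigma$, and $P(x)$ is injective on the normal space of $\Sigma$. Hence $H_\Sigma=h\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Let $\pi_\Sigma$ be the nearest point projection onto $\Sigma$, and set
\[
X(z):=z-\pi_\Sigma(z).
\]
Since $\Sigma$ converges to $\Gamma$ in $\mathcal C^6$ as $\eps\to0$, the field $X$ is defined in a fixed neighborhood of $\Gamma$ and is bounded there in $\mathcal C^3$. On $\overline\Omega_\eps$ we have $|X|\le2\eps$.

Fix $z\in\overline\Omega_\eps$ and let $a:=\pi_\Sigma(z)\in\partial\Omega_\eps$. The vector $X(z)$ is normal to $\Sigma$ at $a$, so it makes an angle $O(\eps)$ with the ranges of $P(a)$ and $P(z)$. We may thus apply Lemma \ref{lem:convex} to the pair $(a,z)$ and, if $z\in\partial\Omega_\eps$, also to the pair $(z,a)$. This gives
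\begin{equation}\label{eq:signs}
-\nu(a)\cdot X(z)\ge\frac{|X(z)|^2}{16\,\eps},\qquad\text{and}\qquad X\cdot\nu\ge0\ \text{ on }\partial\Omega_\eps.
\end{equation}

The matrix $DX(z)$ is the Hessian of $\frac12\dist(\cdot,\Sigma)^2$. It has the eigenvalue $1$ with multiplicity $n$. Its remaining eigenvalues are $-\mu_i/(1-\mu_i)$, where $\mu_1,\dots,\mu_k$ are the eigenvalues of the shape operator of $\Sigma$ at $a$ in the direction $X(z)$. These satisfy $\mu_i=O(|X|)$ and $\sum_i\mu_i=H_\Sigma(a)\cdot X$. Consequently, $DX[\xi]\cdot\xi\le|\xi|^2$ for all $\xi\in\R^N$, and
\[
\theta=\Div X-n=-h(a)\,\nu(a)\cdot X+O(|X|^2).
\]
From \eqref{eq:signs} and $h\ge c$ we deduce that
\[
\frac c\eps|X|^2\le\theta\le C\eps\qquad\text{in }\Omega_\eps.
\]

Let $u$ solve \eqref{prob} with $p\ge q$. We use Lemma \ref{lem:poh} with $\sigma:=\theta$. Since $\int u\nabla\theta\cdot\nabla u=-\frac12\int u^2\Delta\theta$ and $|\Delta\theta|\le C$, we obtain
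\[
\frac c\eps\int_{\Omega_\eps}|X|^2|\nabla u|^2\le(C+2\lambda^+)\int_{\Omega_\eps}u^2.
\]
On the other hand,
\[
n\int_{\Omega_\eps}u^2\le\int_{\Omega_\eps}u^2\Div X=-2\int_{\Omega_\eps}u\,X\cdot\nabla u,
\]
which implies the Hardy inequality $\frac{n^2}4\int u^2\le\int|X|^2|\nabla u|^2$. So, if $u\ne0$, then $c/\eps\le C+2\lambda^+$. This is impossible if $\eps$ and $\eps\lambda^+$ are small enough.
\end{proof}

\section{Nonexistence of solutions near an arbitrary closed curve}\label{sec:curves}

In this section $k=1$ and $n=N-1$. The role of $\Sigma$ is taken by a shortest curve which goes once around $\overline\Omega_\eps$. The regularity of shortest paths in the presence of an obstacle is classical, see \cite{abb}. We include a proof because we need bounds which are independent of $\eps$.

\begin{proposition}\label{prop:geodesic}
There is an $L$-periodic curve $\gamma\in\mathcal C^{1,1}(\R,\overline\Omega_\eps)$, with $|\gamma'|=1$ and $c\le L\le C$, which has the following properties, where $Z:=\{s:\gamma(s)\in\partial\Omega_\eps\}$.
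\begin{enumerate}
\item[(a)] $h:=|\gamma''|$ satisfies $h\le C$ and $\int_0^Lh\ge1$. It vanishes a.e. outside $Z$, and $\gamma''=h\,\nu(\gamma)$ a.e. in $Z$.
\item[(b)] $\gamma'\cdot\nu(\gamma)=0$ in $Z$, and $|P(\gamma)\gamma'|\le C\sqrt\eps$ in $\R$.
\item[(c)] $\pi\circ\gamma:\R/L\mathbb Z\to\Gamma$ is a $\mathcal C^1$-diffeomorphism whose speed lies in $[\frac12,2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We minimize the length among all closed Lipschitz curves in $\overline\Omega_\eps$ whose projection onto $\Gamma$ has degree one. A minimizer $\gamma$ exists by the Arzel\`a--Ascoli theorem, and its length $L$ lies between $\frac12|\Gamma|$ and $|\Gamma|$. We parametrize it by arc length, and set $\bar\nu:=\eps^{-1}\nabla\rho(\gamma)$. This function is Lipschitz and equals $\nu(\gamma)$ on $Z$.

For a Lipschitz $L$-periodic map $\xi:\R\to\R^N$, let $I(\xi):=\int_0^L\gamma'\cdot\xi'$. If $\xi\cdot\bar\nu<0$ on $Z$, then $\gamma+t\xi$ is admissible for small $t>0$, and so $I(\xi)\ge0$. Replacing $\xi$ by $\xi-\delta\bar\nu$ and letting $\delta\searrow0$, we see that the same is true if $\xi\cdot\bar\nu\le0$ on $Z$. It follows that $I(\xi)=I((\xi\cdot\bar\nu)\bar\nu)$ for every $\xi$, and that $f\mapsto-I(f\bar\nu)$ is given by a nonnegative measure $\mu$ supported in $Z$. In other words, $\gamma''=\bar\nu\mu$.

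The function $g:=\rho\circ\gamma$ then satisfies
\[
g''=\eps\mu+D^2\rho(\gamma)[\gamma']\cdot\gamma'\,ds.
\]
It attains its maximum at every $s\in Z$, so $g'(s-)\ge0\ge g'(s+)$, whereas $g'(s+)-g'(s-)=\eps\mu(\{s\})\ge0$. Hence $\mu$ has no atoms and $g'=0$ on $Z$. This is the first statement of (b). By \eqref{eq:rho}, for $s_1<s_2$ in $Z$ we have
\[
\eps\mu([s_1,s_2])=-\int_{s_1}^{s_2}D^2\rho(\gamma)[\gamma']\cdot\gamma'\,ds\le C\eps(s_2-s_1).
\]
As $\mu$ is supported in $Z$, this shows that $\mu=h\,ds$ with $0\le h\le C$. Since $\gamma'$ has mean value zero, there is $s\in[0,L]$ with $\gamma'(s)\cdot\gamma'(0)\le0$. Then $\int_0^Lh\ge|\gamma'(s)-\gamma'(0)|\ge1$, and (a) is proved.

The curvature bounds for $\gamma$ and $\Gamma$ give
\[
\eps\ge\dist\left(\gamma(s+\sqrt\eps),\Gamma\right)\ge\sqrt\eps\,|P(\gamma(s))\gamma'(s)|-C\eps,
\]
which completes the proof of (b). It follows that $\pi\circ\gamma$ has speed $1+O(\sqrt\eps)$. So it is a covering map and, having degree one, a diffeomorphism.
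\end{proof}

Next we introduce normal coordinates around $\gamma$. Set $T:=\gamma'$. By parallel transport we obtain a Lipschitz orthonormal frame $e_1,\dots,e_n$ of $T^\perp$ on $\R$ such that
\[
e_i'=-\kappa_iT,\qquad\kappa_i:=\gamma''\cdot e_i.
\]
Thus $\kappa:=(\kappa_1,\dots,\kappa_n)\in L^\infty(\R,\R^n)$ and $|\kappa|=h$. For $y\in\R^n$ with $r:=|y|<3\eps$ we define
\[
v(s,y):=\sum_{i=1}^ny_ie_i(s),\qquad\Phi(s,y):=\gamma(s)+v(s,y),\qquad J(s,y):=1-\kappa(s)\cdot y.
\]
Then $\partial_s\Phi=JT$, $\partial_{y_i}\Phi=e_i$ and $J=1+O(r)$. There is a matrix $U\in O(n)$ such that $\kappa(s+L)=U\kappa(s)$ and $\Phi(s+L,Uy)=\Phi(s,y)$.

After identifying $(s,y)$ with $(s+L,Uy)$, the map $\Phi$ is a bi-Lipschitz chart of the $3\eps$-neighborhood of $\gamma$. Indeed, by (c), two points with the same image have representatives with $|s-s'|\le C\eps$, and on such a range of parameters $D\Phi$ differs from a constant orthogonal matrix by $O(\eps)$. Surjectivity follows by taking nearest points on $\gamma$. Also by (c), all points of $\overline\Omega_\eps$ have $r\le2\eps$.

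We extend $u$ by zero and regard it as a function of $(s,y)$. In these coordinates,
\begin{equation}\label{eq:metric}
dz=J\,ds\,dy,\qquad\nabla u=J^{-1}u_s\,T+\sum_{i=1}^nu_{y_i}e_i.
\end{equation}
All functions and vector fields defined below respect the identification. Hence, integration by parts in $s$ over $[0,L]\times\{r<3\eps\}$ produces no boundary terms.

The field $v$ has divergence $n-J^{-1}\kappa\cdot y$, which may be discontinuous in $s$. We correct it by a tangential term. Let $\varphi(t):=c_\varphi(1-t^2)^3$ for $|t|\le1$ and $\varphi(t):=0$ otherwise, where $c_\varphi$ is chosen so that $\int\varphi=1$. Set
\[
\chi(t):=t\varphi(t),\qquad\zeta(t):=\mathbf 1_{(0,\infty)}(t)-\int_{-\infty}^t\varphi,\qquad\omega:=(n+1)\chi-(t\chi)'.
\]
For any kernel $K$ we write $K_r(t):=r^{-1}K(t/r)$. With convolutions taken in the variable $s$, we define
\[
m:=\varphi_r*h,\qquad\sigma_0:=-(\varphi_r*\kappa)\cdot y,\qquad\psi:=r\,(\zeta_r*\kappa)\cdot y,\qquad W:=(\omega_r*\kappa)\cdot\frac yr,
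\]
and we set $\sigma_0=\psi=0$ for $y=0$.

\begin{lemma}\label{lem:kernels}
The functions $\sigma_0$ and $\psi$ are Lipschitz, and the following hold a.e.:
\begin{enumerate}
\item[(a)] $\partial_s\psi=\kappa\cdot y+\sigma_0$, and $\Delta_y\sigma_0=\partial_sW=O(1/r)$.
\item[(b)] $m\le C$, and
\[
\frac{|\psi|}{r^2}+\frac{|\nabla_y\psi|}r+\frac{|\sigma_0|}r+|\partial_s\sigma_0|+|\nabla_y\sigma_0|+|W|\le C\sqrt m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the kernels, with $\delta_0$ the Dirac mass, we find
\begin{gather*}
\partial_t(r\zeta_r)=\delta_0-\varphi_r,\qquad\partial_r(r\zeta_r)=\chi_r,\qquad\partial_t\varphi_r=r^{-1}(\varphi')_r,\\
\partial_r\varphi_r=-r^{-1}(\chi')_r=-\partial_t\chi_r,\qquad\partial_r^2\varphi_r=r^{-1}\partial_t\big((t\chi)'\big)_r.
\end{gather*}
The first of these identities gives the formula for $\partial_s\psi$. The formula for $\Delta_y\sigma_0$ follows from the second line and from
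\[
\Delta_y\big(V(r)\cdot y\big)=\Big(V''(r)+\frac{n+1}rV'(r)\Big)\cdot y.
\]
Since $\omega'$ is bounded, $\partial_sW=O(1/r)$.

Each of the kernels $K\in\{\varphi,\varphi',\chi,\chi',\zeta,\omega\}$ vanishes outside $[-1,1]$ and satisfies $K^2\le C\varphi$. As $h\le C$, we have $m\le C$, and the Cauchy--Schwarz inequality gives
\[
|K_r*\kappa|(s)\le C\int_{-1}^1\sqrt{\varphi(t)}\,h(s-rt)\,dt\le C\sqrt{m(s,r)}.
\]
Together with the identities above, this proves (b). In particular, $\sigma_0$ and $\psi$ have bounded derivatives.
\end{proof}

Our vector field is
\[
X:=v+\psi\,T.
\]

\begin{lemma}\label{lem:field}
The field $X$ is Lipschitz and has the following properties:
\begin{enumerate}
\item[(a)] $\Div X=n+\sigma_0/J$ a.e.
\item[(b)] $|\xi|^2-DX[\xi]\cdot\xi\ge\frac12(\xi\cdot T)^2-Cmr^2|\xi|^2$ a.e., for all $\xi\in\R^N$.
\item[(c)] $\sigma_0\ge\dfrac{mr^2}{64\,\eps}$ in $\Omega_\eps$.
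\item[(d)] $X\cdot\nu\ge0$ on $\partial\Omega_\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:kernels}(a),
\[
DX[e_i]=e_i+\psi_{y_i}T,\qquad DX[T]=J^{-1}\partial_sX=J^{-1}\left(\sigma_0T+\psi\gamma''\right).
\]
This proves (a). For $\xi=\xi_0T+\sum_i\xi_ie_i$ and $\xi':=(\xi_1,\dots,\xi_n)$ it also yields
\[
|\xi|^2-DX[\xi]\cdot\xi=\Big(1-\frac{\sigma_0}J\Big)\xi_0^2-\xi_0\Big(\nabla_y\psi+\frac{\psi\kappa}J\Big)\cdot\xi'.
\]
Since $\sigma_0=O(\eps)$ and $|\nabla_y\psi|+|\psi|\le Cr\sqrt m$, statement (b) follows from Young's inequality.

To prove (c), let $z=\Phi(s,y)\in\Omega_\eps$ and let $s'\in Z$ be such that $|s-s'|\le r$. Set $a:=\gamma(s')\in\partial\Omega_\eps$. Integrating $\partial_s\Phi=JT$ from $s'$ to $s$ we get
\[
z-a=v(s',y)+(s-s')T(s')+O(r^2).
\]
The vector $v(s',y)$ has length $r$ and is orthogonal to $T(s')$. By Proposition \ref{prop:geodesic}(b), $T(s')$ makes an angle $O(\sqrt\eps)$ with the tangent line of $\Gamma$ at $\pi(a)$. Hence $|P(a)(z-a)|\ge\frac34r$ and $|z-a|\le\frac32r$, so Lemma \ref{lem:convex} applies to the pair $(a,z)$. Since $\nu(a)\cdot T(s')=0$, it gives
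\[
-\nu(a)\cdot v(s',y)\ge\frac{r^2}{32\,\eps}-Cr^2\ge\frac{r^2}{64\,\eps}.
\]
Now, $\kappa(s')\cdot y=\gamma''(s')\cdot v(s',y)$. So Proposition \ref{prop:geodesic}(a) shows that
\[
-\kappa(s')\cdot y\ge h(s')\frac{r^2}{64\,\eps}\qquad\text{for a.e. }s'\in[s-r,s+r],
\]
both sides being zero a.e. outside $Z$. Multiplying by $\varphi_r(s-s')$ and integrating, we obtain (c).

Finally, let $z=\Phi(s,y)\in\partial\Omega_\eps$. As $P(z)=P(\gamma(s))+O(\eps)$, Lemma \ref{lem:convex} applies to the pair $(z,\gamma(s))$ and gives $\nu(z)\cdot v\ge r^2/(16\eps)$. Since $|\psi|\le Cr^2$, statement (d) follows.
\end{proof}

The weight $m$ may vanish on large parts of the tube. Nevertheless, the quantities
\[
\mathcal A:=\int_{\Omega_\eps}u_s^2\,dz,\qquad\mathcal B:=\int_{\Omega_\eps}mr^2|\nabla u|^2\,dz
\]
control $u$, as we now show.

\begin{lemma}\label{lem:hardy}
Every $u\in\mathcal C^1(\overline\Omega_\eps)$ which vanishes on $\partial\Omega_\eps$ satisfies
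\[
\int_{\Omega_\eps}mu^2\le C\mathcal B\qquad\text{and}\qquad\int_{\Omega_\eps}u^2\le C(\mathcal A+\mathcal B).
\]
\end{lemma}

\begin{proof}
Since $\frac12\le J\le2$, we may work with the measure $ds\,dy$. Fix $s$. The function
\[
r\,m(s,r)=\int_\R\varphi\Big(\frac{s-s'}r\Big)h(s')\,ds'
\]
is nondecreasing in $r$, because $\varphi(t)$ is nonincreasing in $|t|$. Therefore,
\[
M(r):=\int_0^rm(s,\varrho)\varrho^{n-1}d\varrho\le\frac{m(s,r)\,r^n}{n-1}.
\]
Along each ray from $y=0$ we thus have
\[
\int_0^{3\eps}mu^2r^{n-1}dr=-2\int_0^{3\eps}Muu_r\,dr\le\frac2{n-1}\int_0^{3\eps}m|u||u_r|r^ndr.
\]
The first inequality follows by the Cauchy--Schwarz inequality and integration over all rays and all $s$.

Next, fix $y\ne0$. For $s,s'\in[0,L]$,
\[
u(s,y)^2\le2u(s',y)^2+2L\int_0^Lu_s^2\,ds.
\]
We multiply by $m(s',r)$ and integrate in $s'$. Since $\int_0^Lm(s',r)\,ds'=\int_0^Lh\ge1$, we get
\[
u(s,y)^2\le2\int_0^Lmu^2\,ds+2L\int_0^Lu_s^2\,ds.
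\]
Integrating in $(s,y)$ and using the first inequality, we obtain the second one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $u$ solve \eqref{prob} with $p\ge q$. We apply Lemma \ref{lem:poh} with the field $X$ and
\[
\sigma:=\Big(1+\frac1{2n}\Big)\sigma_0.
\]
By Lemma \ref{lem:field}, $\theta=\sigma_0/J$ and $0\le\sigma_0\le C\eps$ in $\Omega_\eps$. Since $|J^{-1}-1|\le\frac1{2n}$, we have $0\le\theta\le\sigma\le1$ and $\sigma-\theta\le\sigma_0/n$. Hence the assumptions of Lemma \ref{lem:poh} hold, and
\[
\frac\sigma n-\frac{\sigma-\theta}2\ge\frac{\sigma_0}{2n}.
\]
By statements (b) and (c) of Lemma \ref{lem:field}, the left-hand side of \eqref{eq:poh} is at least
\begin{equation}\label{eq:lower}
\frac18\mathcal A+\Big(\frac1{128\,n\eps}-C\Big)\mathcal B\ge c\Big(\mathcal A+\frac{\mathcal B}\eps\Big).
\end{equation}

To estimate the right-hand side we use \eqref{eq:metric} and write
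\[
\int_{\Omega_\eps}u\,\nabla\sigma_0\cdot\nabla u\,dz=I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1:=\iint J^{-1}(\partial_s\sigma_0)\,uu_s\,ds\,dy,\qquad I_2:=\iint(J-1)\,u\,\nabla_y\sigma_0\cdot\nabla_yu\,ds\,dy,\\
I_3:=\iint u\,\nabla_y\sigma_0\cdot\nabla_yu\,ds\,dy.
\end{gather*}
In $I_3$ we integrate by parts, first in $y$ and then in $s$. The set $\{y=0\}$ does not contribute, because $\nabla_y\sigma_0$ is bounded, $\Delta_y\sigma_0=O(1/r)$ and $n\ge3$. By Lemma \ref{lem:kernels}(a),
\[
I_3=-\frac12\iint(\partial_sW)\,u^2\,ds\,dy=\iint W\,uu_s\,ds\,dy.
\]
Lemmas \ref{lem:kernels}(b) and \ref{lem:hardy} now yield
\begin{gather*}
|I_1|+|I_3|\le C\int_{\Omega_\eps}\sqrt m\,|u||u_s|\le C\sqrt{\mathcal A\mathcal B},\\
|I_2|\le C\int_{\Omega_\eps}r\sqrt m\,|u||\nabla u|\le C\sqrt{(\mathcal A+\mathcal B)\mathcal B}.
\end{gather*}
Both bounds are at most $C\sqrt\eps\,(\mathcal A+\mathcal B/\eps)$. Combining them with \eqref{eq:poh}, \eqref{eq:lower} and Lemma \ref{lem:hardy}, we arrive at
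\[
c\Big(\mathcal A+\frac{\mathcal B}\eps\Big)\le C\left(\sqrt\eps+\lambda^+\right)\Big(\mathcal A+\frac{\mathcal B}\eps\Big).
\]
The constants depend only on $\Gamma$. So, if $\eps$ and $\lambda^+$ are small enough, then $\mathcal A=\mathcal B=0$, and Lemma \ref{lem:hardy} implies that $u=0$.
\end{proof}

\section{Comments and open problems}

The form of the nonlinearity was used only in Lemma \ref{lem:poh}. That lemma, and hence both theorems, remain true if $|u|^{p-2}u$ is replaced by $f(u)$, where $f$ is continuous and
\[
tf(t)\ge2^*_{N,k}\int_0^tf(\tau)\,d\tau\ge0\qquad\text{for all }t\in\R.
\]
This is the condition of \cite{mp}, with the borderline exponent now allowed.

Two questions are not answered by our method.

\begin{problem}
Let $k\ge2$, $p=2^*_{N,k}$ and $\lambda=0$. Is the trivial solution the only one in thin tubes around $\Gamma$ when the mean curvature vector of $\Gamma$ has zeros?
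\end{problem}

In Section \ref{sec:curves} we used the fact that a curve is straight wherever its mean curvature vanishes. If $k\ge2$ and the center of the vector field contains a curved minimal piece, then the divergence of the field is smaller than $N-k$ near that piece, and there is no contribution from the mean curvature to compensate for this.

\begin{problem}
Let $p=2^*_{N,k}$, and let $\lambda_*(\eps)$ be the infimum of those $\lambda$ for which \eqref{prob} has a nontrivial solution. Under the assumptions of Theorem \ref{thm:mean} we have $\lambda_*(\eps)\ge c_0/\eps$. What is the exact order of $\lambda_*(\eps)$ as $\eps\to0$? Does $\lambda_*(\eps)\to\infty$ for a closed curve which contains a straight segment?
\end{problem}

\begin{thebibliography}{99}

\bibitem{abb} S.B. Alexander, I.D. Berg, R.L. Bishop, \emph{The Riemannian obstacle problem}, Illinois J. Math. \textbf{31} (1987), 167--184.

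\bibitem{bc} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{b} H. Brezis, \emph{Elliptic equations with limiting Sobolev exponents---the impact of topology}, Comm. Pure Appl. Math. \textbf{39} (1986), S17--S39.

\bibitem{bn} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{cfp} M. Clapp, J. Faya, A. Pistoia, \emph{Nonexistence and multiplicity of solutions to elliptic problems with supercritical exponents}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 611--623.

\bibitem{cps} M. Clapp, A. Pistoia, A. Szulkin, \emph{Ground states of critical and supercritical problems of Brezis-Nirenberg type}, arXiv:1501.01519.

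\bibitem{dmp} M. del Pino, M. Musso, F. Pacard, \emph{Bubbling along boundary geodesics near the second critical exponent}, J. Eur. Math. Soc. \textbf{12} (2010), 1553--1605.

\bibitem{dmm} S. Deng, F. Mahmoudi, M. Musso, \emph{Concentration at submanifolds for an elliptic Dirichlet problem near high critical exponents}, arXiv:1606.03666.

\bibitem{mp} R. Molle, D. Passaseo, \emph{Nonexistence of solutions for Dirichlet problems with supercritical growth in tubular domains}, arXiv:1905.08467.

\bibitem{pps} F. Pacard, F. Pacella, B. Sciunzi, \emph{Solutions of semilinear elliptic equations in tubes}, J. Geom. Anal. \textbf{24} (2014), 445--471.

\bibitem{pa1} D. Passaseo, \emph{Nonexistence results for elliptic problems with supercritical nonlinearity in nontrivial domains}, J. Funct. Anal. \textbf{114} (1993), 97--105.

\bibitem{pa2} D. Passaseo, \emph{New nonexistence results for elliptic equations with supercritical nonlinearity}, Differential Integral Equations \textbf{8} (1995), 577--586.

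\bibitem{po} S.I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. \textbf{6} (1965), 1408--1411.

\bibitem{ps} P. Pucci, J. Serrin, \emph{A general variational identity}, Indiana Univ. Math. J. \textbf{35} (1986), 681--703.

\bibitem{wy} J. Wei, S. Yan, \emph{Infinitely many positive solutions for an elliptic problem with critical or supercritical growth}, J. Math. Pures Appl. \textbf{96} (2011), 307--333.

\end{thebibliography}

\end{document}
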